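\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\T}{T^{\infty}_{p,s}(\mu)}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of the Pau--Zhao embedding theorem]
{Logarithmic Carleson measures and tent spaces:
a short proof of the Pau--Zhao embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,s>0$ with $p+s>1$. Pau and Zhao proved that the M\"obius invariant
space $F(p,p-2,s)$ embeds boundedly, or compactly, into the tent-type space
$\T$ exactly when $\mu$ is a logarithmic, or vanishing logarithmic, Carleson
measure. We give a short self-contained proof for the whole range of
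parameters. Spreading $\mu$ along radii turns it into an ordinary Carleson
measure for a Bergman space, and the embedding then follows from the sub-mean
value inequality.
\end{abstract}
\maketitle

\section{Introduction}

Since Carleson's work on interpolation and the corona problem \cite{carleson},
many embeddings of spaces of analytic functions have been described by the
mass that a measure gives to boxes at the boundary. For M\"obius invariant
spaces such as $BMOA$, whose members can grow logarithmically, the box
condition acquires a logarithm. The main theorem of Pau and Zhao
\cite[Theorem 3.1]{pz} is a result of this kind for the spaces $F(p,p-2,s)$.
The purpose of this note is to give a simpler proof of it.

We first fix the notation. Let $D$ be the unit disk, $dA$ normalized area
measure, and $\p_a(z)=(a-z)/(1-\bar az)$. For $p,s>0$ and $q>-2$, Zhao's space
$F(p,q,s)$ \cite{zhao1} is formed by the analytic functions on $D$ with
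$$
\|f\|_{F(p,q,s)}^p=\sup_{a\in D}\int_D|f'(z)|^p(1-|z|^2)^q
(1-|\p_a(z)|^2)^s\,dA(z)<\infty .
$$
Its (quasi-)norm is $\nm f=|f(0)|+\|f\|_{F(p,q,s)}$. The case $q=p-2$ includes
$BMOA$, the Bloch space and $Q_s=F(2,0,s)$. In that case a change of variables
gives
\begin{equation}\label{mob}
\|f\|_{F(p,p-2,s)}^p=\sup_{a\in D}\int_D|(f\circ\p_a)'(z)|^p
(1-|z|^2)^{p+s-2}\,dA(z).
\end{equation}

Next come the measures and the tent-type spaces. For an arc
$I\subset\partial D$ of normalized length $|I|$, let
$S(I)=\{z:1-|I|<|z|<1,\ z/|z|\in I\}$. Measures are nonnegative Borel measures
on $D$, finite on compact sets. Since no box contains the origin, we may and
do assume that they have no mass there. Put $L(t)=\log(2/t)$ for $0<t\le1$, and
$$
\|f\|_{\T}^p=\sup_I\frac1{|I|^s}\int_{S(I)}|f|^p\,d\mu,
$$
$$
\|\mu\|_{CM_s}=\sup_I\frac{\mu(S(I))}{|I|^s},\qquad
\|\mu\|_{LCM_{p,s}}=\sup_I\frac{L(|I|)^p\,\mu(S(I))}{|I|^s}.
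$$
Finiteness of these quantities defines, in turn, the space $\T$, the
\emph{$s$-Carleson measures}, and the \emph{$(p,s)$-logarithmic Carleson
measures} of \cite{zhao3}. The word \emph{vanishing} means that the
corresponding quotient tends to $0$ as $|I|\to0$. Constants $C$ depend only on
the exponents.

For $p=2$ the embedding theorem is due to Xiao \cite{xiao}, who built on work
of Pau and Pel\'aez \cite{pp}. For general $p$, Pau and Zhao first embed a
weighted Dirichlet space into $L^p(\mu)$, using a reproducing formula and,
when $p\le1$, a lattice. They then localize this embedding with the help of
estimates for products of two kernels and, when $p\le1$, an atomic
decomposition. Compactness for $s<1$ takes a second pass through these
estimates. The most direct earlier argument we know is the recent one of Cao,
Li and Liu \cite{cll}. It treats $p=2$, for the more general spaces $Q_K$. It
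combines a Hardy inequality on a dyadic tree, chains of Whitney regions with
bounded overlap, local oscillation estimates, and the description of the norm
by boxes.

Our proof uses neither a reproducing formula nor a decomposition of the disk.
We estimate $f(z)$ along the radius through $z$ and spread the mass of $\mu$
along the same radius. The new measure is $(p+s)$-Carleson, with no logarithm,
so $f'$ can be integrated against it by the elementary embedding theorem for
Bergman spaces. For necessity, one family of test functions serves for both
boundedness and compactness, and its norm is bounded without two-kernel
estimates.

Several ingredients are borrowed. The Bergman embedding and its proof, which
we include, are classical \cite{hastings,luecking}. Splitting off the value of
$f$ at the top of a box, and H\"older's inequality with a logarithmic weight,
occur in both \cite{pz} and \cite{cll}. We pass from boundedness to
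compactness by truncating $\mu$, as in \cite{cll} and, for $s\ge1$, in
\cite{pz}. The radial variation has been studied in connection with Carleson
measures in \cite{ars}, and a short proof of a related one-box criterion for
the Dirichlet space is in \cite{ekmr}.

Section 2 contains the preliminary estimates, and Section 3 states and proves
the theorem. Section 4 is a complement, not needed for that proof, which
recovers the characterizations of \cite{pz} for $q\ne p-2$.

\section{Preliminary results}

Let $I$ be an arc with center $\zeta$ and length $h=|I|$, and let
$a=(1-h)\zeta$. We keep this notation throughout. Since
$|z-\zeta|\le(1+\pi)h$ on $S(I)$,
\begin{equation}\label{box}
|1-\bar\zeta z|\le5h,\qquad|1-\bar az|\le6h\qquad(z\in S(I)).
\end{equation}
The first lemma is the Bergman embedding, applied to $f'$. The main theorem
needs only $\alpha=1$.

\begin{lemma}\label{berg}
Let $p,s,\alpha>0$ with $\beta=s+p\alpha>1$, and let $f\in F(p,p\alpha-2,s)$.
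For every $\beta$-Carleson measure $\sigma$ and every arc $I$,
\begin{equation}\label{der}
\int_{S(I)}|f'|^p\,d\sigma\le C\,\|\sigma\|_{CM_\beta}\,\nm f^p\,|I|^s .
\end{equation}
In particular,
\begin{equation}\label{bloch}
|f'(z)|\le C\,\nm f\,(1-|z|)^{-\alpha}\qquad(z\in D).
\end{equation}
\end{lemma}

\begin{proof}
If $g$ is analytic, the sub-mean value inequality on the disk
$|w-z|<(1-|z|)/2$ gives
\begin{equation}\label{mean}
|g(z)|^p\le C\int_{\{w:\,|z-w|<1-|w|\}}\frac{|g(w)|^p}{(1-|w|)^2}\,dA(w).
\end{equation}
For fixed $w$, the points $z\ne0$ with $|z-w|<1-|w|$ lie in a box $S(J)$ with
$|J|\le2(1-|w|)$. By Fubini's theorem,
$$
\int_D|g|^p\,d\sigma\le C\|\sigma\|_{CM_\beta}
\int_D|g(w)|^p(1-|w|^2)^{\beta-2}\,dA(w).
$$
Take $g(z)=f'(z)(1-\bar az)^{-2s/p}$. Since
$1-|\p_a(w)|^2\ge h(1-|w|^2)/|1-\bar aw|^2$, the last integral is at most
$h^{-s}\nm f^p$. On $S(I)$ we have $|f'|^p\le(6h)^{2s}|g|^p$, and \eqref{der}
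follows.

For \eqref{bloch}, let $\sigma$ be the unit mass at $z\neq0$, so that
$\|\sigma\|_{CM_\beta}\le(1-|z|)^{-\beta}$, and choose $I$ with $z\in S(I)$ and
$|I|\le2(1-|z|)$. The case $z=0$ follows by continuity.
\end{proof}

The second lemma will be applied on each radius.

\begin{lemma}\label{hold}
Let $p>0$, and let $u$ be measurable on $(0,1)$ with $0\le u(t)\le1/t$. Then
$$
\Big(\int_0^1u(t)\,dt\Big)^p\le1+C\int_0^1u(t)^p\,t^{p-1}L(t)^p\,dt .
$$
\end{lemma}

\begin{proof}
For $p>1$ use H\"older's inequality and
$\int_0^1L(t)^{-p/(p-1)}\,dt/t<\infty$. For $p\le1$ use $X^p\le1+X$, together
with $u\le u^pt^{p-1}$ and $L\ge\log2$.
\end{proof}

The third lemma supplies the test functions.

\begin{lemma}\label{test}
Let $p,s>0$ with $p+s>1$. If $m$ is a linear fractional map with no zero or
pole in $D$, then $\|\log m\|_{F(p,p-2,s)}\le C$, independently of $m$.
\end{lemma}

\begin{proof}
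Each $m\circ\p_a$ is again such a map, so it has the form
$c(1-b_1z)/(1-b_2z)$ with $|b_1|,|b_2|\le1$. Its logarithmic derivative is
bounded by $|1-b_1z|^{-1}+|1-b_2z|^{-1}$. By \eqref{mob} and a rotation, it
suffices to bound the integral on the left below, uniformly for $0\le b\le1$.
Let $\theta=p/(p+s)$, so that $1-s<\theta<\min(1,p)$. Since
$|1-bre^{ix}|\ge\max(1-r,|\sin x|)$, we have
$|1-bre^{ix}|^p\ge(1-r)^{p-\theta}|\sin x|^\theta$, and hence
\[
\int_D\frac{(1-|z|^2)^{p+s-2}}{|1-bz|^p}\,dA(z)
\le C\int_0^1(1-r)^{s+\theta-2}\,dr\int_0^{2\pi}\frac{dx}{|\sin x|^\theta}
<\infty.\qedhere
\]
\end{proof}

\section{The embedding of $F(p,p-2,s)$ into $\T$}

We can now prove the theorem of Pau and Zhao.

\begin{theorem}\label{main}
Let $p,s>0$ with $p+s>1$, and let $\mu$ be a measure on $D$.
\begin{itemize}
\item[(i)] The map $\id:F(p,p-2,s)\to\T$ is bounded if and only if
$\|\mu\|_{LCM_{p,s}}<\infty$. Moreover,
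$\|\id\|^p\approx\|\mu\|_{LCM_{p,s}}$.
\item[(ii)] The following are equivalent.
\begin{itemize}
\item[(a)] $\|f_n\|_{\T}\to0$ whenever $\{f_n\}$ is bounded in $F(p,p-2,s)$
and tends to $0$ uniformly on compact subsets of $D$.
\item[(b)] The measure $\mu$ is vanishing $(p,s)$-logarithmic Carleson.
\end{itemize}
\end{itemize}
\end{theorem}

\noindent\textit{Remark.} Finiteness of $\mu$ on compact sets is implicit in
\cite{pz}. An infinite mass at $1/2$ would satisfy (b) but not (a).
\medskip

The proof rests on the following construction. For $z\ne0$ and $0<t\le1$, let
$z_t=(1-t)z/|z|$. This is the point at distance $t$ from $\partial D$ on the
radius through $z$. Given a weight $v\ge0$ on $(0,1)$, spread the mass of
$\mu$ at $z$ over the segment from $z$ to $0$ by setting
$$
\mu^v(E)=\int_D\int_{1-|z|}^1\chi_E(z_t)\,v(t)\,dt\,d\mu(z).
$$
Mass moves only toward the origin, so none enters a box from outside.

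\begin{lemma}\label{sweep}
For every arc $J$ and every Borel function $G\ge0$,
\begin{equation}\label{ident}
\int_{S(J)}G\,d\mu^v=\int_{S(J)}\int_{1-|z|}^{|J|}G(z_t)\,v(t)\,dt\,d\mu(z).
\end{equation}
In particular, $\mu^v(S(J))\le\mu(S(J))\int_0^{|J|}v(t)\,dt$.
\end{lemma}

\begin{proof}
For $1-|z|<t<1$, we have $z_t\in S(J)$ if and only if $z\in S(J)$ and $t<|J|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Sufficiency in} (i). Let $M=\|\mu\|_{LCM_{p,s}}<\infty$ and
$v(t)=t^{p-1}L(t)^p$. The substitution $t=|J|x$ and the bound
$L(|J|x)\le CL(|J|)L(x)$ show that $\int_0^{|J|}v\le C|J|^pL(|J|)^p$. By
Lemma~\ref{sweep},
\begin{equation}\label{carl}
\mu^v(S(J))\le CM|J|^{p+s}\qquad\text{for every arc }J.
\end{equation}

By homogeneity and \eqref{bloch}, we may assume that $\nm f$ equals a constant
$c(p,s)\le1$ so small that $|f'(z_t)|\le1/t$. Let $I$ be an arc of length $h$
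and let $z\in S(I)$. Then $|f(z_h)|\le1+\log(1/h)$, so
$$
|f(z)|\le CL(h)+\int_{1-|z|}^h|f'(z_t)|\,dt .
$$
Lemma~\ref{hold}, with $u(t)=|f'(z_t)|$ on $(1-|z|,h)$ and $u=0$ elsewhere,
turns this into
$$
|f(z)|^p\le CL(h)^p+C\int_{1-|z|}^h|f'(z_t)|^p\,v(t)\,dt .
$$
Integrate over $S(I)$. By \eqref{ident}, and then by \eqref{carl} and
\eqref{der},
$$
\int_{S(I)}|f|^p\,d\mu\le CL(h)^p\mu(S(I))+C\int_{S(I)}|f'|^p\,d\mu^v
\le CMh^s .
$$
Thus, for all $f\in F(p,p-2,s)$,
\begin{equation}\label{est}
\|f\|_{\T}^p\le C\,\|\mu\|_{LCM_{p,s}}\,\nm f^p .
\end{equation}

\emph{Proof that} (b) \emph{implies} (a). Finitely many small boxes cover $D$
outside a compact set, so (b) gives $\mu(D)<\infty$. Let $\mu_r$ be the
restriction of $\mu$ to $\{|z|>r\}$. For $0<\delta<1$,
$$
\|\mu_r\|_{LCM_{p,s}}\le\sup_{|I|<\delta}\frac{L(|I|)^p\mu(S(I))}{|I|^s}
+\frac{L(\delta)^p}{\delta^s}\,\mu(\{|z|>r\}).
$$
Taking $r=0$ shows that $\|\mu\|_{CM_s}\le C\|\mu\|_{LCM_{p,s}}<\infty$.
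Letting $r\to1$ and then $\delta\to0$ shows that
$\|\mu_r\|_{LCM_{p,s}}\to0$. By \eqref{est} for $\mu_r$,
$$
\|f_n\|_{\T}^p\le\|\mu\|_{CM_s}\max_{|z|\le r}|f_n(z)|^p
+C\|\mu_r\|_{LCM_{p,s}}\,\nm{f_n}^p .
$$
Now let $n\to\infty$ and then $r\to1$.
\smallskip

\emph{Necessity in} (i) \emph{and} (ii). For an arc $I$ with center $\zeta$
and length $h$, put
$$
g_I(z)=\log\Big(1+\frac{10\sqrt h}{1-\bar\zeta z}\Big).
$$
The fraction has positive real part, and $\log|w|\le|\log(1+w)|\le|w|$ when
$\operatorname{Re}w>0$. Hence, using \eqref{box},
$$
|g_I(z)|\le\frac{10\sqrt h}{1-|z|}\quad\text{on }D,\qquad
|g_I(z)|\ge\log\frac2{\sqrt h}\ge\frac{L(h)}2\quad\text{on }S(I).
$$
The first bound and Lemma~\ref{test} show that $\nm{g_I}\le C$, and that
$g_I\to0$ uniformly on compact sets as $|I|\to0$. The second bound gives
$$
\frac{L(|I|)^p\,\mu(S(I))}{|I|^s}\le2^p\,\|g_I\|_{\T}^p .
$$
If $\id$ is bounded, the right side is at most $C\|\id\|^p$. If (a) holds, it
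tends to $0$ along every sequence of arcs with $|I|\to0$. This proves the
theorem. \qed
\medskip

Part (ii) is a compactness criterion in the usual sense. As always, functions
that agree $\mu$-almost everywhere are identified in $\T$.

\begin{coro}\label{comp}
Let $p,s>0$ with $p+s>1$. Then $\id:F(p,p-2,s)\to\T$ is compact exactly when
condition \textup{(b)} holds.
\end{coro}

\begin{proof}
We check that compactness is equivalent to (a). By \eqref{bloch}, Montel's
theorem and Fatou's lemma, a bounded sequence has a subsequence converging
locally uniformly to a function in the space. Under (a), it converges in $\T$.
Conversely, let $\id$ be compact and let $\{f_n\}$ be as in (a). Convergence
in $\T$ implies convergence in $L^p(\mu)$, so the only possible limit point of
$\{f_n\}$ in $\T$ is $0$. Hence $\|f_n\|_{\T}\to0$.
\end{proof}

\section{The embedding of $F(p,p\alpha-2,s)$ into $\T$ for $\alpha\ne1$}

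For completeness we also derive Theorems 4.2 and 4.4 of \cite{pz}. The
parameters with $\alpha>1$ that they leave open were recently settled by Cao,
Li, Zhou and Zhu \cite{clzz}. In one endpoint case we use two classical facts
about Hardy spaces in place of Lemma~\ref{sweep}. They are Carleson's theorem
\cite{carleson} and the Littlewood--Paley inequality (see \cite{flett}): for
$1<p\le2$ and analytic $G$ and $g$ with $g(0)=0$,
\begin{equation}\label{hardy}
\int_D|G|^p\,d\mu\le C\|\mu\|_{CM_1}\|G\|_{H^p}^p,\qquad
\|g\|_{H^p}^p\le C\int_D|g'|^p(1-|z|^2)^{p-1}\,dA .
\end{equation}

\begin{theorem}
Let $p,s,\alpha>0$ with $s+p\alpha>1$, put $\gamma=s+p(\alpha-1)$, and consider
$\id:F(p,p\alpha-2,s)\to\T$.
\begin{itemize}
\item[(i)] If $\alpha<1$, boundedness and compactness are both equivalent to
$\|\mu\|_{CM_s}<\infty$.
\item[(ii)] Let $\alpha>1$. Assume that $p\le1$, or that $\gamma>1$, or that
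$\gamma=1$ and $p\le2$. Then $\id$ is bounded exactly when $\mu$ is
$\gamma$-Carleson, and compact exactly when $\mu$ is vanishing
$\gamma$-Carleson.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) goes essentially as in \cite{pz}. For necessity take $f=1$. For
sufficiency, \eqref{bloch} makes the unit ball bounded in
$\operatorname{Lip}_{1-\alpha}$, hence relatively compact in the supremum
norm, and $\|f\|_{\T}^p\le\|\mu\|_{CM_s}\sup_D|f|^p$.

For (ii), let $M=\|\mu\|_{CM_\gamma}<\infty$ and $\nm f\le1$. We claim that
$\int_{S(I)}|f|^p\,d\mu\le CMh^s$. By \eqref{bloch}, $|f|\le Ch^{1-\alpha}$ on
the circle of radius $1-h$, and $h^{p(1-\alpha)}\mu(S(I))\le Mh^s$. So it is
enough to prove the claim with $|f|$ replaced by $|f-f(a)|$ or by
$V(z)=\int_{1-|z|}^h|f'(z_t)|\,dt$. Note that $\gamma+p=s+p\alpha$.

\emph{Case $p\le1$.} Write $g^*(z)=\max\{|g(w)|:|w-z|\le(1-|z|)/4\}$. The
sub-mean value inequality on disks of radius $(1-|z|)/4$ gives \eqref{mean}
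with $g^*(z)^p$ on the left. Hence the proof of \eqref{der} works for $(f')^*$
in place of $|f'|$, with $7h$ in place of $6h$. Cut $[1-|z|,h]$ into intervals
of the form $[\tau,5\tau/4]$ and a remainder inside $[4h/5,h]$. If $t$ and $t'$
lie in the same interval, then $|f'(z_{t'})|\le(f')^*(z_t)$. Since $X^p$ is
subadditive,
$$
V(z)^p\le Ch^{p(1-\alpha)}+C\int_{1-|z|}^h(f')^*(z_t)^p\,t^{p-1}\,dt .
$$
For $v(t)=t^{p-1}$, Lemma~\ref{sweep} gives $\|\mu^v\|_{CM_{\gamma+p}}\le CM$.
The claim follows from \eqref{ident} and \eqref{der}.

\emph{Case $p>1$, $\gamma>1$.} Let $\e=(\gamma-1)/2$ and $v(t)=t^{p-1+\e}$. By
H\"older's inequality,
$$
V(z)^p\le C(1-|z|)^{-\e}\int_{1-|z|}^h|f'(z_t)|^p\,v(t)\,dt .
$$
Put $d\nu=(1-|z|)^{-\e}d\mu$. The part of $S(J)$ where
$2^{-k-1}|J|\le1-|z|<2^{-k}|J|$ is covered by $2^k$ boxes of size $2^{-k}|J|$.
Therefore
$$
\nu(S(J))\le CM\sum_{k\ge0}2^k(2^{-k}|J|)^{\gamma-\e}\le CM|J|^{\gamma-\e}.
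$$
So $\|\nu^v\|_{CM_{\gamma+p}}\le CM$, and \eqref{ident} and \eqref{der} again
give the claim.

\emph{Case $1<p\le2$, $\gamma=1$.} Here $s<1$ and $p-1=s+p\alpha-2$. The
functions $g=f\circ\p_a-f(a)$ and $G=(f-f(a))(\p_a')^{1/p}$ have the same $H^p$
norm. Also $|\p_a'|\ge1/(36h)$ on $S(I)$, and
$|\p_a'|\le(2/h)^{1-s}|\p_a'|^s$ on $D$. By \eqref{hardy} and a change of
variables,
$$
\int_{S(I)}|f-f(a)|^p\,d\mu\le CMh\int_D|f'|^p(1-|z|^2)^{p-1}|\p_a'|\,dA
\le CMh^s .
$$

This proves \eqref{est} with $\|\mu\|_{CM_\gamma}$ in place of
$\|\mu\|_{LCM_{p,s}}$. The remaining arguments of Section 3, including
Corollary~\ref{comp}, now apply with $|I|^{p(1-\alpha)}$ in place of $L(|I|)^p$
and with the test functions $g_I(z)=h(1-\bar az)^{-\alpha}$. Indeed,
$|g_I(z)|\le h(1-|z|)^{-\alpha}$ on $D$, and $|g_I|\ge6^{-\alpha}h^{1-\alpha}$
on $S(I)$. Finally, $|1-\bar az|\ge\max(h,|1-\bar\zeta z|/2)$ gives
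$|g_I'(z)|\le C|1-\bar\zeta z|^{-\alpha}$. By Lemma~\ref{test} with $p\alpha$
in place of $p$,
\[
\|g_I\|_{F(p,p\alpha-2,s)}^p
\le C\,\|\log(1-\bar\zeta z)\|_{F(p\alpha,p\alpha-2,s)}^{p\alpha}\le C.
\qedhere
\]
\end{proof}

\end{document}
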